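\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Hf}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\p}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\title{The critical charge for a model of charged liquid droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to dimensional constants, the largest charge for which the ball minimizes the Debye--H\"uckel-type free energy of Muratov and Novaga. The result holds in every dimension $n\ge3$ and for all values of the permittivity and of the screening parameter. For large permittivity we show that non-spherical minimizers exist. In dimension three and close to Gamow's model we find the critical charge exactly, and we prove that there is no minimizer beyond it.
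\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and description of the model}
The shape of a charged droplet is decided by two competing effects, surface tension and electrostatic repulsion. If the liquid is treated as a perfect conductor, the resulting variational problem has no solution for any positive charge \cite{GNR}. Muratov and Novaga \cite{MN} restored well-posedness by taking into account the entropy of the free ions.

Let $n\ge3$, let $\beta>1$ be the permittivity of the liquid and let $K>0$ be the screening parameter. For $E\subset\R^n$ with $0<|E|<\infty$ put $a_E=\1_{E^c}+\beta\1_E$ and
\[
\G(E):=\min\Big\{\int_{\R^n}a_E|\nabla u|^2+K\int_E\rho^2:\ -\Div(a_E\nabla u)=\rho,\ \ \rho\1_{E^c}=0,\ \int\rho=1\Big\}.
\]
Here $\rho\in L^2$, and $u$ belongs to $D^1$, the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla u\|_2$. The energy of a droplet with total charge $Q$ is
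\[
\F(E):=P(E)+Q^2\G(E).
\]
After scaling, the volume is that of the unit ball $B$, and the problem is
\begin{equation}\label{P}\tag{$\mathcal P$}
\inf\{\F(E):|E|=|B|\}.
\end{equation}
We write $(\mathcal P_R)$ for the same problem with the constraint $E\subset B_R$.

Problem $(\mathcal P_R)$ has minimizers \cite{MN}, and they are partially regular by a theorem of De Philippis, Hirsch and Vescovo \cite{DPHV}. Building on this, Mukoseeva and Vescovo \cite[Theorem 1.1 and Corollary 1.2]{MV} proved that there is $Q_0(n,\beta,K)>0$ such that for $Q<Q_0$ the only minimizers of $(\mathcal P_R)$ and \eqref{P} are balls. Their argument is by compactness and does not show how $Q_0$ depends on $\beta$ and $K$. They also expected that minimizers lose their spherical shape before they cease to exist \cite[Remark 1.3]{MV}.

As $\beta\to1$ and $K\to\infty$ one obtains Gamow's liquid drop model. There, balls minimize for small charge \cite{KM,Jul}, and for $n=3$ Chodosh and Gianocca \cite{CG} recently gave the full answer: the ball minimizes until it pays to split it into two equal balls, and afterwards there is no minimizer. Gao and Zhang \cite{GZ} extended this to Riesz kernels close to the Coulomb kernel. For some screened kernels non-spherical minimizers do occur \cite{BMP}. In all these works the charge is uniform and there is no dielectric contrast.

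\subsection{Main results}
Set $\delta(E):=P(E)-P(B)$ and define the \emph{critical charge} $Q_c=Q_c(n,\beta,K)$ by
\[
Q_c^2:=\inf\Big\{\frac{\delta(E)}{\G(B)-\G(E)}:\ |E|=|B|,\ \G(E)<\G(B)\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a constant $C=C(n)$ such that for all $\beta>1$ and $K>0$
\[
\frac1C\le\frac{Q_c^2}{\min\Big\{\beta^{-\frac{n-2}{n-1}},\ K^{\frac12}\beta^{-\frac{(n-2)^2}{2(n-1)^2}}\Big\}}\le C .
\]
\end{theorem}

For $n=3$ this says that $Q_c$ is comparable to $\min\{\beta^{-1/4},K^{1/4}\beta^{-1/16}\}$. The following corollary shows that $Q_c$ is the best possible value of $Q_0$, and that the ball is stable up to it.

\begin{corollary}\label{cor:main}
If $Q<Q_c$, then for every $E$ with $|E|=|B|$
\[
\F(E)-\F(B)\ge\Big(1-\frac{Q^2}{Q_c^2}\Big)\delta(E)\ge c(n)\Big(1-\frac{Q^2}{Q_c^2}\Big)\min_{x}|E\Delta B_1(x)|^2 .
\]
In particular, unit balls are the only minimizers of \eqref{P} and of $(\mathcal P_R)$ for all $R\ge1$. If $Q>Q_c$, the ball minimizes neither \eqref{P} nor $(\mathcal P_R)$ with $R$ large.
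\end{corollary}

It is convenient to introduce
\begin{equation}\label{e:par}
b:=\beta^{\frac{n-2}{n-1}},\qquad L:=K^{\frac12}b^{\frac{n}{2(n-1)}},\qquad \Lambda:=\max\{b,\,b/L\}.
\end{equation}
The minimum in Theorem \ref{thm:main} equals $1/\Lambda$. Our next result confirms the expectation of \cite{MV} for large permittivity.

\begin{theorem}\label{thm:ex}
There are $c,C>0$ depending only on $n$ such that \eqref{P} has a minimizer whenever
\[
Q^2\le c\,b^{-1}\min\{L,b^{\frac1{n-1}}\}^{2n-3}.
\]
In particular, if $K\ge\beta^{-\frac{(n-2)^2}{(n-1)^2}}$ and $C\beta^{-\frac{n-2}{n-1}}\le Q^2\le c\,\beta^{\frac{(n-2)^2}{(n-1)^2}}$, then minimizers exist and none of them is a ball.
\end{theorem}

Close to Gamow's model the expectation is false, and $Q_c$ can be computed.

\begin{theorem}\label{thm:3d}
Let $n=3$. There are absolute constants $C,\eps_0>0$ with the following properties.
\begin{enumerate}
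\item[(i)] For all $\beta>1$ and $K>0$, problem \eqref{P} has no minimizer if $Q\ge C\beta^{3/4}$.
\item[(ii)] If $\beta-1+1/K\le\eps_0$, then
\begin{equation}\label{e:Qs}
Q_c^2=\frac{4\pi(2^{1/3}-1)}{\G(B)-\frac12\G(B_{2^{-1/3}})},
\end{equation}
where
\begin{equation}\label{e:Gball}
\G(B_t)=\frac1{4\pi t}\Big(1+\frac1{\beta(z\coth z-1)}\Big),\qquad z=\frac t{\sqrt{\beta K}}.
\end{equation}
For $Q\le Q_c$ the minimizers of \eqref{P} are exactly the unit balls, and for $Q>Q_c$ there is no minimizer.
\end{enumerate}
\end{theorem}

\begin{remark}
Outside the range of Theorem \ref{thm:3d}(ii) we obtain the order of $Q_c$ but not its exact value. By Theorem \ref{thm:ex}, the dichotomy in (ii) cannot hold for all parameters. We do not determine the charge at which existence fails. For $n=3$, fixed $K$ and large $\beta$ our results place it between $c\beta^{1/8}$ and $C\beta^{3/4}$, and for $n\ge4$ we prove no nonexistence result.
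\end{remark}

\subsection{Strategy of the proof and structure of the paper}
The energy $\G$ is a maximum over potentials (Section \ref{s:prel}), so a single good test function bounds it from below. We build one for an arbitrary set of finite perimeter. Neither the regularity of minimizers nor shape derivatives are needed for Theorem \ref{thm:main}.

In Section \ref{s:red} we show that $E$ differs from a Lipschitz nearly spherical set by a set of perimeter $O(\delta(E))$. This combines the strong isoperimetric inequality of Fusco and Julin \cite{FJ}, first applied to Gamow's model by Julin \cite{Jul}, with the Lipschitz truncation method \cite{AF}. In Section \ref{s:small} we estimate the effect of a set of small perimeter on the potential; the exponents of Theorem \ref{thm:main} arise here. In Section \ref{s:low} we treat the nearly spherical part by prescribing the level surfaces of the test function, in the manner of P\'olya and Szeg\H o \cite{PS}, and obtain the lower bound on $Q_c$.

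The matching upper bound is proved in Section \ref{s:up}. The competitors are a ball carrying a thin branched tree, and a ball with many distant satellites, each carrying such a tree. Distant satellites go back to \cite{GNR}, thin protrusions of a conducting drop to \cite{MN}, and branching is a familiar device in scaling laws \cite{KoM}.

Section \ref{s:ex} contains the proof of Theorem \ref{thm:ex}. In Section \ref{s:3d} we adapt the slicing argument of Frank, Killip and Nam \cite{FKN} to a polarized medium and deduce Theorem \ref{thm:3d}. Part (ii) is a perturbation of \cite{CG}, as is the main result of \cite{GZ}.

\section{Notation and preliminary results}\label{s:prel}

The constants $c,C$, and those implied by $O(\cdot)$, depend only on $n$. We write $\omega=|B|$, $\Sp=\partial B$ and $\hat x=x/|x|$. Further, $\Gamma(r)=r^{2-n}/(n(n-2)\omega)$ is the fundamental solution and $\gamma=\Gamma(1)$. We refer to \cite{AFP,Maggi} for sets of finite perimeter.

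Let $D$ have finite perimeter and fix a center $x$. Let $A(r)$ be the area of $D\cap\partial B_r(x)$ and let $p(r)$ be its perimeter inside the sphere $\partial B_r(x)$. The coarea formula and the isoperimetric inequality on the sphere give
\begin{equation}\label{e:slice}
\int_0^tp(r)\,dr\le P(D,B_t(x)),\qquad A(r)^{\frac{n-2}{n-1}}\le Cp(r)\quad\text{if }A(r)\le\tfrac12\Hf^{n-1}(\partial B_r).
\end{equation}

We use the following facts from \cite[Section 2]{DPHV}. The minimizing pair $(u_E,\rho_E)$ for $\G(E)$ is unique, both functions are nonnegative, and
\begin{equation}\label{e:const}
u_E+K\rho_E=\G(E)\quad\text{in }E.
\end{equation}
Moreover, $\G$ is continuous under $L^1$ convergence of sets. We also use Thomson's principle (see the proof of \cite[Theorem 2.3]{MV}): if $V\in L^2(\R^n;\R^n)$, $\Div V=\rho$ and $\rho\1_{E^c}=0$, then
\begin{equation}\label{e:thomson}
\Big(\int\rho\Big)^2\G(E)\le\int\frac{|V|^2}{a_E}+K\int\rho^2 .
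\end{equation}

Define $\W(E):=\G(E)-K/|E|$. At fixed volume, $\W$ and $\G$ differ by a constant. The first assertion below is a form of \cite[Lemma 7.1]{MV}.

\begin{lemma}\label{l:dual}
We have $\W(E)=\max\{J_E(u,k):u\in D^1,\ k\in\R\}$, where
\[
J_E(u,k):=2\fint_Eu-\int a_E|\nabla u|^2-\frac1K\int_E(u-k)^2 .
\]
The maximum is attained at $(u_E,\W(E))$, and
\begin{equation}\label{e:id}
\W(E)=\fint_Eu_E=\int a_E|\nabla u_E|^2+\frac1K\int_E(u_E-\W(E))^2\in\big(0,\,C|E|^{\frac{2-n}n}\big].
\end{equation}
\end{lemma}

\begin{proof}
Averaging \eqref{e:const} gives $\fint_Eu_E=\W(E)$, and hence $\rho_E=1/|E|-(u_E-\W(E))/K$ in $E$. So $(u_E,\W(E))$ is a critical point of the concave functional $J_E$. Testing the equation with $u_E$ gives the second equality in \eqref{e:id}, and therefore $J_E(u_E,\W(E))=\W(E)$. By the Sobolev inequality, $\W(E)^2\le C|E|^{(2-n)/n}\|\nabla u_E\|_2^2$, which gives the upper bound.
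\end{proof}

\begin{lemma}\label{l:far}
Let $q_1+\dots+q_N=1$. If the sets $E_i+x_i$ are disjoint and $|x_i-x_j|\to\infty$ for $i\ne j$, then $\limsup\G\big(\bigcup_i(E_i+x_i)\big)\le\sum_iq_i^2\G(E_i)$.
\end{lemma}

\begin{proof}
Use \eqref{e:thomson} with $V=-\sum_iq_i(a_{E_i}\nabla u_{E_i})(\cdot-x_i)$. The coefficient of the union is at least $a_{E_i+x_i}$ for each $i$, and the mixed terms tend to zero.
\end{proof}

In particular, $N$ equal balls placed far apart form a set $E$ with
\begin{equation}\label{e:Nballs}
|E|=\omega,\qquad P(E)=N^{1/n}P(B),\qquad\W(E)\le CN^{-2/n}.
\end{equation}

\begin{lemma}\label{l:ball}
The potential $u_B$ is radial and equals $\Gamma(|x|)$ outside $B$. With $k_B:=\W(B)$ we have
\[
\|u_B\|_{W^{1,\infty}}\le C,\qquad\gamma\le k_B\le C,\qquad(k_B-\gamma)^2/K\le C\Lambda .
\]
\end{lemma}

\begin{proof}
By uniqueness $u_B$ is radial, and it is nonincreasing because $\rho_B\ge0$. By \eqref{e:const}, $\rho_B$ is nondecreasing in $B$, so $\int_{B_r}\rho_B\le r^n$ and $|u_B'|\le Cr$ for $r<1$. This gives the first two bounds. By \eqref{e:id}, $\|u_B-k_B\|_{L^2(B)}^2\le CK$ and $\|\nabla u_B\|_2\le C$. The trace inequality then yields $(\gamma-k_B)^2\le C(K+\sqrt K)$. Finally, $\Lambda\ge\max\{1,K^{-1/2}\}$.
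\end{proof}

\section{Reduction to nearly spherical sets}\label{s:red}

\begin{proposition}\label{p:lip}
There is $\delta_0(n)>0$ such that the following holds. Let $|E|=\omega$ and $\delta:=\delta(E)\le\delta_0$. After a translation of $E$, there is a $C$-Lipschitz function $\phi:\Sp\to[3/4,5/4]$ such that the set $F=\{r\theta:\theta\in\Sp,\ 0\le r<\phi(\theta)\}$ satisfies
\[
\|\phi-1\|_{H^1(\Sp)}^2+|E\Delta F|+P(E\Delta F)\le C\delta .
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the outer normal of $E$, let $e:=1-\nu\cdot\hat x$, and let $\mu:=e\,\Hf^{n-1}|_{\partial^*E}$. By \cite[Theorem 1.1]{FJ}, $E$ can be translated so that $\mu(\R^n)\le C\delta$. The divergence theorem and $|E\setminus B|=|B\setminus E|$ give
\begin{equation}\label{e:FJ}
(n-1)\int_{E\Delta B}\Big|1-\frac1{|x|}\Big|=\int_B\frac{n-1}{|x|}-\int_E\frac{n-1}{|x|}=\mu(\R^n)-\delta\le C\delta .
\end{equation}

\textbf{Step 1:} slicing along rays. Let $I=(1/2,3/2)$ and $E_\theta=\{r\in I:r\theta\in E\}$. For $U\subset\Sp$ put $\Sigma_U=\{r\theta\in\partial^*E:r\in I,\ \theta\in U\}$ and $\bar\mu(U)=\mu(\Sigma_U)$. We apply the slicing theory of $BV$ functions \cite[Section 3.11]{AFP} in polar coordinates.

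For a.e.\ $\theta$, the set $E_\theta$ is a finite union of intervals. Its endpoints in $I$ correspond to the points of $\Sigma_{\{\theta\}}$, with $\nu\cdot\hat x>0$ at right endpoints and $\nu\cdot\hat x<0$ at left endpoints. At left endpoints $|\nu\cdot\hat x|\le e$. So by the area formula, the directions for which $E_\theta$ has a left endpoint in $I$ have measure at most $C\delta$. The number of right endpoints exceeds the number of left endpoints by at most one, whence
\begin{equation}\label{e:deg}
\int_{\Sigma_U}|x|^{1-n}\,\nu\cdot\hat x\,d\Hf^{n-1}\le\Hf^{n-1}(U).
\end{equation}

Set $h(\theta)=1/2+|E_\theta|$. Since $(h(\theta)-1)^2\le4\int_I\1_{E\Delta B}(r\theta)|r-1|\,dr$, estimate \eqref{e:FJ} gives $\|h-1\|_{L^2(\Sp)}^2\le C\delta$. Moreover $h\in BV(\Sp)$, and $|Dh|(U)\le C\int_{\Sigma_U}|x|^{1-n}|\nu^\tau|$, where $\nu^\tau=\nu-(\nu\cdot\hat x)\hat x$. For $0<s\le1$ we have
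\[
|\nu^\tau|\le\sqrt{2e}\le s+\frac e{2s}\le s\,\nu\cdot\hat x+\frac{2e}s .
\]
Together with \eqref{e:deg}, this gives the inequality between measures
\begin{equation}\label{e:Dh}
|Dh|\le C\big(s\,\Hf^{n-1}+\bar\mu/s\big)\qquad\text{for all }s\in(0,1].
\end{equation}

\textbf{Step 2:} truncation. Let $G$ be the set of Lebesgue points $\theta$ of $h$ such that
\begin{itemize}
\item the above description of $E_\theta$ holds, with no left endpoint in $I$;
\item $|h(\theta)-1|\le1/4$;
\item the maximal function of $\bar\mu$ at $\theta$ is at most $1$.
\end{itemize}
Then $\Hf^{n-1}(\Sp\setminus G)\le C\delta$. By \eqref{e:Dh} with $s=1$, the maximal function of $|Dh|$ is at most $C$ on $G$. Hence $h|_G$ is $C$-Lipschitz. Let $\phi$ be a Lipschitz extension with values in $[3/4,5/4]$.

The density $m$ of the absolutely continuous part of $\bar\mu$ is at most $1$ a.e.\ on $G$. By \eqref{e:Dh}, a.e.\ on $G$ we have $|\nabla\phi|=|\nabla h|\le C(s+m/s)$ for all rational $s\in(0,1]$, so $|\nabla\phi|^2\le Cm$. It follows that $\|\phi-1\|_{H^1}^2\le C\delta$.

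\textbf{Step 3:} comparison of $E$ and $F$. For $\theta\in G$ we have $E_\theta=(1/2,\phi(\theta))$ and $\phi(\theta)\theta\in\partial^*E$. Hence $\Hf^{n-1}(\partial F\setminus\partial^*E)\le C\delta$. Using \eqref{e:FJ} for the region $|x|\notin I$, we also get $|E\Delta F|\le C\delta$. The isoperimetric inequality now gives $P(F)\ge P(B)-C\delta$, so
\[
\Hf^{n-1}(\partial^*E\setminus\partial F)=P(E)-P(F)+\Hf^{n-1}(\partial F\setminus\partial^*E)\le C\delta .
\]
Since $P(E\Delta F)\le\Hf^{n-1}(\partial^*E\,\Delta\,\partial F)$, the proof is complete.
\end{proof}

In this situation the map $\Phi(x):=\phi(\hat x)x$ is $C$-bi-Lipschitz, sends $B$ to $F$ and has Jacobian $\phi^n$. It transforms the Dirichlet integrand into $M\nabla v\cdot\nabla v$, where the matrix $M:=\phi^n(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ depends only on $\hat x$. One computes
\[
|M-\Id|\le C(|\phi-1|+|\nabla\phi|),\qquad M\hat x\cdot\hat x=\phi^{n-2}+\phi^{n-4}|\nabla\phi|^2 .
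\]
Since $\fint_\Sp\phi^n=|F|/\omega$ and $\phi^{n-2}-1=\frac{n-2}n(\phi^n-1)+O((\phi-1)^2)$, we obtain
\begin{equation}\label{e:M}
\Big|\fint_\Sp\phi^n-1\Big|+\Big|\fint_\Sp M\hat x\cdot\hat x-1\Big|+\fint_\Sp|M-\Id|^2\le C\delta .
\end{equation}

\section{Sets of small perimeter}\label{s:small}

In this section $D$ is a set of finite measure and finite perimeter.

\begin{lemma}\label{l:cut}
There is a compactly supported Lipschitz function $\chi:\R^n\to[0,1]$ with
\[
\int(1+\beta\1_D)|\nabla\chi|^2+\frac1K\int_D(1-\chi)^2\le C\frac bLP(D).
\]
\end{lemma}

\begin{proof}
We fix first $\eta$ and then $\eps$, both small and depending only on $n$. Call a ball $B_r(x)$ \emph{heavy} if $r\ge L$ and $P(D,B_r(x))>\eps Lr^{n-2}/b$. The radii of heavy balls are bounded.

Suppose that $r\ge L$ and that no ball $B_t(x)$ with $t\ge r$ is heavy. We claim that
\begin{equation}\label{e:dens}
|D\cap B_r(x)|\le\eta|B_r| .
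\end{equation}
Otherwise $|D\cap B_t(x)|=\eta|B_t|$ for some $t>r$, because $|D|<\infty$. The relative isoperimetric inequality gives $P(D,B_t(x))\ge c(\eta)t^{n-1}\ge c(\eta)Lt^{n-2}/b$. So $B_t(x)$ is heavy if $\eps<c(\eta)$, a contradiction.

Let $H$ be the set of centers of heavy balls. For $x\in H$ choose a heavy ball $B_{r_x}(x)$ such that no concentric ball of radius at least $2r_x$ is heavy. Vitali's lemma selects disjoint balls $B_{r_i}(x_i)$ among these such that the balls $B_{5r_i}(x_i)$ cover $H$. Then
\begin{equation}\label{e:sum}
\sum_ir_i^{n-2}\le C\frac bLP(D),
\end{equation}
and the family is finite since $r_i\ge L$.

The ball $B_{10r_i}(x_i)$ satisfies \eqref{e:dens}, and $P(D,B_{10r_i}(x_i))\le Cr_i^{n-1}/b$. By \eqref{e:slice} with center $x_i$ and Chebyshev's inequality, there is $T_i\subset(5r_i,10r_i)$ with $|T_i|\ge r_i$ on which $A(r)\le\frac12\Hf^{n-1}(\partial B_r)$ and $p(r)\le Cr_i^{n-2}/b$. Hence $\beta A(r)\le Cr_i^{n-1}$ on $T_i$. The function
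\[
\chi_i(x):=|T_i\cap(|x-x_i|,\infty)|/|T_i|
\]
equals $1$ on $B_{5r_i}(x_i)$, and $\int(1+\beta\1_D)|\nabla\chi_i|^2\le Cr_i^{n-2}$. Let $\chi=\max_i\chi_i$, with $\chi=0$ if $H$ is empty. The gradient term is controlled by \eqref{e:sum}.

Finally, cover $\R^n\setminus H$ by balls $B_L(y_j)$, $y_j\notin H$, with bounded overlap. By \eqref{e:dens} and the relative isoperimetric inequality,
\[
|D\cap B_L(y_j)|\le CP(D,B_L(y_j))^{\frac n{n-1}}\le CLb^{-\frac1{n-1}}P(D,B_L(y_j)).
\]
We sum over $j$ and note that $Lb^{-1/(n-1)}/K=b/L$ by \eqref{e:par}.
\end{proof}

\begin{proposition}\label{p:corr}
If $P(D)\le c/b$, there is a nonnegative $v\in D^1$ with $v=u_B$ in $B$ and
\[
\int|\nabla(v-u_B)|^2+\int_{D\setminus B}\Big(\beta|\nabla v|^2+\frac{(v-k_B)^2}K\Big)\le C\Lambda P(D).
\]
\end{proposition}

\begin{proof}
Note that $|D|\le CP(D)^{n/(n-1)}\le CP(D)$. We use \eqref{e:slice} with center $0$. Let
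\[
Z:=\{r>1:\beta A(r)>\tfrac12\Hf^{n-1}(\partial B_r)\}.
\]
For a.e.\ $r\in Z$, either $A(r)\ge c$ or $p(r)\ge c/b$. Hence $|Z|\le CbP(D)$, which is small. For a.e.\ $r>1$ outside $Z$,
\begin{equation}\label{e:good}
\beta A(r)\le Cr\,(\beta A(r))^{\frac{n-2}{n-1}}\le Cb\,r\,p(r).
\end{equation}

Define a radial function $f$ on $\R^n\setminus B$ by $f'=\lambda\Gamma'\1_{Z^c}$ and $f(\infty)=0$, where $\lambda$ is chosen so that $f(1)=\gamma$. Then $1\le\lambda\le1+C|Z|$ and $0\le f\le\gamma$. By the bound on $|Z|$ and by \eqref{e:good},
\[
\int_{B^c}|\nabla(f-u_B)|^2+\beta\int_{D\setminus B}|\nabla f|^2\le C|Z|+Cb\int_1^\infty r^{3-2n}p(r)\,dr\le CbP(D).
\]

Let $\chi$ be given by Lemma \ref{l:cut}. Set $v=u_B$ in $B$ and $v=f+\chi(\gamma-f)$ outside $B$. Outside $B$ we have
\[
|\nabla(v-f)|\le\gamma|\nabla\chi|+C\chi/|x|,\qquad|\nabla v|\le|\nabla f|+\gamma|\nabla\chi|,\qquad|v-\gamma|\le\gamma(1-\chi).
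\]
The conclusion follows from Lemma \ref{l:cut}, Hardy's inequality $\int\chi^2/|x|^2\le C\int|\nabla\chi|^2$, and the bound $(k_B-\gamma)^2|D|/K\le C\Lambda P(D)$ given by Lemma \ref{l:ball}.
\end{proof}

\section{The lower bound in Theorem \ref{thm:main}}\label{s:low}

\begin{proposition}\label{p:low}
If $|E|=\omega$, then $\G(B)-\G(E)\le C\Lambda\,\delta(E)$.
\end{proposition}

\begin{proof}
Let $\delta=\delta(E)$. Since $\G(B)-\G(E)\le\W(B)\le C$, we may assume that $b\delta$ is smaller than a dimensional constant. Take $F$ and $\Phi$ as in Section \ref{s:red} and let $D=\Phi^{-1}(E\Delta F)$, so that $P(D)\le C\delta$. Let $v$ be given by Proposition \ref{p:corr}, and put
\begin{equation}\label{e:g}
u=v\circ\Phi^{-1},\qquad\psi=v-u_B,\qquad g(t)=\frac{2t}\omega-\frac{(t-k_B)^2}K .
\end{equation}
Then $\W(E)\ge J_E(u,k_B)=\int_Eg(u)-\int a_E|\nabla u|^2$.

On $F\setminus E$ we have $g(u)\le C$ and $a_E\le a_F$. On $E\setminus F\subset\Phi(D\setminus B)$ we have $g(u)\ge-(u-k_B)^2/K$. Hence Proposition \ref{p:corr} gives
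\begin{equation}\label{e:low1}
\W(E)\ge\int_Fg(u)-\int a_F|\nabla u|^2-C\Lambda\delta .
\end{equation}

By \eqref{e:id}, the quantities $\int_Bg(u_B)$ and $\int a_B|\nabla u_B|^2$ are $O(1)$. Since $u_B$ is radial, \eqref{e:M} yields
\[
\int_Fg(u)=\fint_\Sp\phi^n\int_Bg(u_B)=\int_Bg(u_B)+O(\delta)
\]
and
\[
\int a_BM\nabla u_B\cdot\nabla u_B=\int a_B|\nabla u_B|^2+O(\delta).
\]
The function $\psi\in D^1$ vanishes in $B$, so $\int_{B^c}\nabla u_B\cdot\nabla\psi=\int\rho_B\psi=0$. Therefore
\begin{align*}
\int a_F|\nabla u|^2&=\int a_BM\nabla u_B\cdot\nabla u_B+2\int_{B^c}(M-\Id)\nabla u_B\cdot\nabla\psi+\int_{B^c}M\nabla\psi\cdot\nabla\psi\\
&\le\int a_B|\nabla u_B|^2+C\delta+C\|\nabla\psi\|_2^2 .
\end{align*}
As $\|\nabla\psi\|_2^2\le C\Lambda\delta$, inequality \eqref{e:low1} becomes $\W(E)\ge J_B(u_B,k_B)-C\Lambda\delta=\W(B)-C\Lambda\delta$.
\end{proof}

\section{The upper bound in Theorem \ref{thm:main}}\label{s:up}

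We first construct a tree of small perimeter that spreads the electric flux over distances of order $\ell$.

\begin{lemma}\label{l:tree}
For every $\ell>0$ there is a bounded open set $T$ with
\[
P(T)\le C\ell^{n-1}/b,\qquad|T|\le C\ell^n/\beta,
\]
such that for all $s\ge\ell\beta^{-1/(n-1)}$ and all $u\in D^1$
\begin{equation}\label{e:tree}
\fint_{B_s}|u|+\frac\beta{\ell^n}\int_T|u|\le C\ell^{1-\frac n2}\Big(\int a_{B_s\cup T}|\nabla u|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $\ell=1$. To each dyadic subcube $q$ of $[-1/2,1/2]^{n-1}$ with side $2^{-j}$ and center $c_q$ we attach the node $x_q=(c_q,1-2^{-j})$. The root is the origin. Put
\[
r_j=\beta^{-\frac1{n-1}}2^{-j(1+\frac1n)}.
\]
A \emph{tube of generation $j$} is the open $r_j$-neighborhood of a segment joining a node of generation $j$ to one of its $2^{n-1}$ children. There are $2^{(j+1)(n-1)}$ such tubes. They are congruent, have length comparable to $2^{-j}$, and have bounded overlap. Their total perimeter $P_j$ and total volume $V_j$ satisfy
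\[
P_j\le Cb^{-1}2^{-j\frac{n-2}n},\qquad V_j\le C\beta^{-1}2^{-j(1+\frac{n-1}n)}.
\]
So the union $T$ of all tubes has the required perimeter and volume.

To prove \eqref{e:tree} we may assume that $u\ge0$ is Lipschitz with compact support. Let $X^2=\int a_{B_s\cup T}|\nabla u|^2$. A tube $U$ of generation $j$ is a chain of overlapping convex pieces of size comparable to $r_j$. Applying the Poincar\'e inequality on each piece and summing, we get
\[
\Big|\fint_{B'}u-\fint_Uu\Big|\le Cr_j^{1-n}\int_U|\nabla u|
\]
for each ball $B'\subset U$ of radius at least $r_j/4$.

Let $m_j$ be the mean of $\fint_{B_{r_j}(x_q)}u$ over the nodes of generation $j$, and let $t_j$ be the mean of $\fint_Uu$ over the tubes of generation $j$. By the Cauchy--Schwarz inequality,
\[
|m_j-t_j|+|t_j-m_{j+1}|\le C2^{-j(n-1)}r_j^{1-n}V_j^{1/2}\|\nabla u\|_{L^2(T)}\le C2^{-\frac j{2n}}X .
\]
As $j\to\infty$, $m_j$ tends to the mean of $u$ on $[-1/2,1/2]^{n-1}\times\{1\}$. This mean is at most $C\|\nabla u\|_2\le CX$ by the trace and Sobolev inequalities. Hence $m_j+t_j\le CX$ for all $j$, and $\int_Tu\le\sum_jV_jt_j\le CX/\beta$.

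Finally, the Sobolev--Poincar\'e inequality in $B_s$ gives
\[
\Big|\fint_{B_s}u-m_0\Big|\le Cr_0^{1-\frac n2}\|\nabla u\|_{L^2(B_s)}=Cb^{1/2}\|\nabla u\|_{L^2(B_s)}\le CX.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:tree}
If $0<\ell\le c\,b^{1/(n-1)}$, there is a set $E$ with $|E|=\omega$, $\delta(E)\le C\ell^{n-1}/b$ and $\W(E)\le C\ell^{2-n}$.
\end{corollary}

\begin{proof}
Since $b^{n/(n-1)}\le\beta$, both $\ell^n/\beta$ and $\ell\beta^{-1/(n-1)}$ are small. Choose $s\in[1/2,1]$ so that $E=B_s\cup T$ has volume $\omega$. By \eqref{e:id} and \eqref{e:tree}, $\W(E)=\fint_Eu_E\le C\ell^{1-n/2}\W(E)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{p:low} gives $Q_c^2\ge c/\Lambda$. Since $\W(B)\ge\gamma$, for the opposite bound it suffices to find a set $E$ with
\[
|E|=\omega,\qquad\W(E)\le\gamma/2,\qquad\delta(E)\le C/\Lambda .
\]
Below, $\beta_0$ is a large and $K_0$ a small dimensional constant.

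\textbf{Case 1:} $L\ge1$ and $\beta\ge\beta_0$. Here $\Lambda=b$, and we apply Corollary \ref{c:tree} with $\ell$ a large dimensional constant.

\textbf{Case 2:} $L\le1$ and $K\le K_0$. Here $\Lambda=b/L$. Let $S=B_s\cup T$, where $T$ is the tree with $\ell=L$ and $s=Lb^{-1/(n-1)}$. Then $s^n=KL^{n-2}$, and
\[
P(S)\le CL^{n-1}/b,\qquad|S|\le CKL^{n-2}.
\]
By \eqref{e:const} and \eqref{e:tree},
\[
\G(S)^2\le2K^2\fint_{B_s}\rho_S^2+2\Big(\fint_{B_s}u_S\Big)^2\le CL^{2-n}\G(S),
\]
so $\G(S)\le CL^{2-n}$.

Take $N=\lceil N_0L^{2-n}\rceil$ distant copies of $S$, where $N_0$ is a large dimensional constant. Their total volume is at most $CN_0K_0<\omega$. Add a distant ball to reach volume $\omega$, and call the union $E$. Lemma \ref{l:far}, with charge $1/N$ on each copy and none on the ball, gives $\W(E)\le\G(E)\le C/N_0\le\gamma/2$. Moreover $\delta(E)\le NP(S)\le CN_0L/b$.

\textbf{Case 3:} all other parameters. By \eqref{e:par} we now have $\Lambda\le C$, and we use \eqref{e:Nballs} with $N$ a large dimensional constant.
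\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first inequality restates the definition of $Q_c$. The second is the quantitative isoperimetric inequality \cite{FMP}. If $Q>Q_c$, some $E$ of volume $\omega$ has $\F(E)<\F(B)$. Since $\G$ is continuous in $L^1$, the same is true for $E\cap B_r$ rescaled to volume $\omega$, for a suitable large $r$.
\end{proof}

\section{Existence of non-spherical minimizers}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Define $\ell$ by $\ell^{2n-3}=bQ^2$, and set
\[
\tau:=\ell^{n-1}/b=Q^2\ell^{2-n},\qquad\eta:=\ell b^{-\frac1{n-1}}+\ell/L .
\]
By hypothesis $\eta$, and hence $\tau$, is smaller than a dimensional constant of our choice.

Let $E_j$ be a minimizing sequence. Passing to a subsequence, $\W(E_j)\to w$. By Corollary \ref{c:tree} we may assume that
\[
\delta(E_j)+Q^2\W(E_j)\le C\tau,\qquad\text{so that}\qquad w\le C\ell^{2-n}.
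\]
By \cite{FMP} we can translate the sets so that $|E_j\Delta B|\le C\sqrt\tau$. Along a subsequence, $E_j\to E$ in $L^1_{\rm loc}$, where $|E|=(1-m)\omega$ and $0\le m\le C\sqrt\tau$.

\textbf{Step 1:} the perimeter. Choose $r_j\to\infty$ with $|E_j\cap B_{r_j}|\to|E|$ and $\Hf^{n-1}(E_j\cap\partial B_{r_j})\to0$. The isoperimetric inequality for $E_j\setminus B_{r_j}$ gives
\begin{equation}\label{e:lost}
\liminf P(E_j)\ge P(E)+P(B)\,m^{\frac{n-1}n}.
\end{equation}
Since $P(E)\ge(1-m)P(B)$ and $m$ is small, it follows that $m^{(n-1)/n}\le C\tau$. By \eqref{e:par} we have $\tau^{n/(n-1)}\ell^{2-n}/K=\ell^2/L^2$. Therefore
\begin{equation}\label{e:small}
mw/K\le C\eta,\qquad m^{1/n}(1+\tau w/K)\le C\eta .
\end{equation}

\textbf{Step 2:} the electrostatic energy. Let $t=(1-m)^{-1/n}$, $E'=tE$ and $k=\W(E')$. Test $J_{E_j}$ with the pair $(\lambda u_{E'}(t\,\cdot),\lambda k)$, where $\lambda>0$. The integrals over $E_j$ of $u_{E'}(t\,\cdot)$, of its square and of its squared gradient converge to the corresponding integrals over $E$. Using \eqref{e:id} for $E'$ and $t\ge1$, we get
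\[
w\ge2\lambda(1-m)k-\lambda^2\big(k+\omega mk^2/K\big).
\]
Optimizing in $\lambda$ yields $w/k\ge(1-m)^2-\omega mw/K$. By \eqref{e:small}, $k\le w\,(1+Cm+Cmw/K)$. Hence
\[
Q^2\W(E')\le Q^2w+C\tau m(1+w/K).
\]

\textbf{Step 3:} conclusion. We have $|E'|=\omega$ and $P(E')\le P(E)+Cm$. By \eqref{e:lost}, Step 2 and \eqref{e:small},
\[
\F(E')\le\lim\F(E_j)-\big(P(B)-C\eta\big)m^{\frac{n-1}n}.
\]
So $E'$ is a minimizer.

For the last assertion, the hypothesis on $K$ means that $L\ge b^{1/(n-1)}$. Then $\Lambda=b$, and the existence range is $Q^2\le cb^{(n-2)/(n-1)}$. By Theorem \ref{thm:main}, the ball is not a minimizer if $Q^2\ge C/b$.
\end{proof}

\section{Proof of Theorem \ref{thm:3d}}\label{s:3d}

In this section $n=3$ and $\eps:=\beta-1+1/K$. Formula \eqref{e:Gball} follows from \eqref{e:const}: in $B_t$ the radial function $w=\G(B_t)-u_{B_t}$ solves $\beta K\Delta w=w$, with $\beta w'(t)=1/(4\pi t^2)$, while $u_{B_t}(t)=1/(4\pi t)$.

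\subsection{Comparison with Gamow's model}
For $|E|=\omega$ let
\[
\D(E):=\frac1{\omega^2}\int_E\int_E\frac{dx\,dy}{4\pi|x-y|}=\max_{u\in D^1}\Big\{2\fint_Eu-\int|\nabla u|^2\Big\}.
\]
Up to scaling, $P+Q^2\D$ is Gamow's energy $P(E)+\frac12\int_E\int_E|x-y|^{-1}$ at volume $V=3Q^2/(8\pi^2)$. Set
\[
V_*=5\,\frac{2^{1/3}-1}{1-2^{-2/3}}\approx3.51,\qquad Q_*^2=8\pi^2V_*/3 .
\]
We use two known results.
\begin{itemize}
\item[(a)] For $Q\le Q_*$, balls are the only minimizers of $P+Q^2\D$ at volume $\omega$. For $Q>Q_*$ there is no minimizer \cite[Theorem 1.1]{CG}.
\item[(b)] For $V<10$ the ball is a local minimizer in $L^1$ \cite[Theorem 2.9]{BC}. Hence there are $Q_1>Q_*$ and $\eta_0>0$ such that $Q_1^2(\D(B)-\D(E))\le\delta(E)$ whenever $|E|=\omega$ and $|E\Delta B|\le\eta_0$.
\end{itemize}
By Lemma \ref{l:dual} and the Sobolev inequality, for $|E|=\omega$,
\begin{equation}\label{e:unif}
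0\le\D(E)-\W(E)\le C\eps,\qquad\|\rho_E-\1_E/\omega\|_2^2\le C/K .
\end{equation}
Near the ball we need a finer comparison.

\begin{lemma}\label{l:comp}
If $\eps\le1$ and $|E|=\omega$, then $\W(B)-\W(E)\le\D(B)-\D(E)+C\eps\,\delta(E)$.
\end{lemma}

\begin{proof}
By \eqref{e:unif} we may assume that $\delta=\delta(E)\le\delta_0$. With the notation of Section \ref{s:red} and $g$ as in \eqref{e:g}, let
\[
E'=\Phi^{-1}(E),\qquad\zeta=\1_{E'}\phi^3-\1_B,\qquad N=a_{E'}M-a_B\Id .
\]
Then $|E'\Delta B|\le C\delta$ and $\|\zeta\|_{6/5}\le C\sqrt\delta$. We change variables and use the equation for $u_B$. For $\psi\in D^1$ this gives
\[
J_E\big((u_B+\psi)\circ\Phi^{-1},k_B\big)-\W(B)=X+2Y(\psi)-Z(\psi),
\]
where
\begin{gather*}
X=\int\zeta g(u_B)-\int N\nabla u_B\cdot\nabla u_B,\qquad Y(\psi)=\frac12\int\zeta g'(u_B)\psi-\int N\nabla u_B\cdot\nabla\psi,\\
Z(\psi)=\int a_{E'}M\nabla\psi\cdot\nabla\psi+\frac1K\int_{E'}\phi^3\psi^2 .
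\end{gather*}
A superscript $0$ denotes the same objects for $\beta=1$ and $K=\infty$. Thus $\D(E)-\D(B)=X^0+\max_\psi(2Y^0-Z^0)$.

By Lemma \ref{l:ball}, $|\rho_B-1/\omega|\le C/K$ in $B$. The radial equations then show that $u_B-u_B^0$ vanishes outside $B$ and is $O(\eps)$ in $W^{1,\infty}$. Consequently $g(u_B)-g^0(u_B^0)$ and $g'(u_B)-2/\omega$ are uniformly $O(\eps)$. Also $N-N^0=(\beta-1)(\1_{E'}M-\1_B\Id)$ is $O(\eps\sqrt\delta)$ in $L^2$. With \eqref{e:M} and the Sobolev inequality we get
\[
|Y^0(\psi)|\le C\sqrt\delta\,\|\nabla\psi\|_2,\quad|(Y-Y^0)(\psi)|\le C\eps\sqrt\delta\,\|\nabla\psi\|_2,\quad(Z-Z^0)(\psi)\le C\eps\|\nabla\psi\|_2^2 .
\]

Next, replacing $E'$ by $B$ changes $X-X^0$ by $O(\eps|E'\Delta B|)$. After this replacement $X$ becomes
\[
\Big(\fint_\Sp\phi^3-1\Big)\int_Bg(u_B)-\Big(\fint_\Sp M\hat x\cdot\hat x-1\Big)\int a_B|\nabla u_B|^2,
\]
and similarly for $X^0$. So $|X-X^0|\le C\eps\delta$ by \eqref{e:M}.

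The maximizer $\psi$ of $2Y^0-Z^0$ satisfies $Z^0(\psi)=Y^0(\psi)$, hence $\|\nabla\psi\|_2\le C\sqrt\delta$. Using this $\psi$ in $J_E$ gives $\W(E)-\W(B)\ge\D(E)-\D(B)-C\eps\delta$.
\end{proof}

Together with (a), the lemma gives
\begin{equation}\label{e:Qc}
Q_c^{-2}\le Q_*^{-2}+C\eps\qquad\text{for }\eps\le1 .
\end{equation}

\subsection{Cutting by planes}
Let $d\Pi$ be the invariant measure on planes, normalized so that the planes separating $x$ from $y$ have measure $|x-y|$. Fix $E$ of finite perimeter with $|E|=\omega$, and write $u=u_E$, $\rho=\rho_E$. A plane $\Pi$ cuts $E$ into two parts $E^\pm$ with charges $q^\pm=\int_{E^\pm}\rho$. Define
\[
\mathrm{gain}(\Pi):=\F(E)-\sum_\pm\big(P(E^\pm)+(q^\pm Q)^2\G(E^\pm)\big),
\]
where an empty part contributes zero. If $E$ is a minimizer, then $\mathrm{gain}\le0$ by Lemma \ref{l:far}.

Let $A(\Pi)=\Hf^2(E\cap\Pi)$. We have $\int A\,d\Pi=2\omega$. The planar isoperimetric inequality and the coarea formula give
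\begin{equation}\label{e:thin}
\int_{\{A\le\eta\}}A\,d\Pi\le C\sqrt\eta\,P(E)\qquad\text{for all }\eta>0.
\end{equation}

\begin{lemma}\label{l:planes}
Let $\mathcal S$ be a measurable family of planes, and let $m(x,y)$ be the measure of the planes in $\mathcal S$ that separate $x$ from $y$. Then
\[
\frac12\int_{\mathcal S}\mathrm{gain}\,d\Pi\ge\frac{Q^2}{8\pi}\iint\frac{m(x,y)}{|x-y|}\rho(x)\rho(y)-CQ^2\sqrt{\beta(\beta-1)}\,\W(E)-\int_{\mathcal S}A\,d\Pi .
\]
\end{lemma}

\begin{proof}
Let $\p=(\beta-1)\1_E\nabla u$ be the polarization. Then $-\Delta u=\rho+\Div\p$ and
\[
\G(E)=\int|\nabla u|^2+\frac1{\beta-1}\int|\p|^2+K\int\rho^2 .
\]
Let $\rho^\pm,\p^\pm$ be the restrictions to $E^\pm$, and let $v^\pm\in D^1$ solve $-\Delta v^\pm=\rho^\pm+\Div\p^\pm$. Then $u=v^++v^-$. The field $V^\pm=-\nabla v^\pm-\p^\pm$ has divergence $\rho^\pm$, and
\[
|V^\pm|^2/a_{E^\pm}\le|\nabla v^\pm|^2+|\p^\pm|^2/(\beta-1).
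\]
By \eqref{e:thomson}, for a.e.\ $\Pi$,
\[
\tfrac12\,\mathrm{gain}(\Pi)\ge Q^2\int\nabla v^+\cdot\nabla v^--A(\Pi).
\]

Translate $E^+$ slightly away from $\Pi$, in the normal direction. This increases the distances between points of $E^+$ and points of $E^-$. Expand the interaction by means of the Coulomb kernel, and let the translation tend to zero. We obtain
\[
\int\nabla v^+\cdot\nabla v^-\ge\int_{E^+}\int_{E^-}\Big(\frac{\rho(x)\rho(y)}{4\pi|x-y|}-C\frac{\rho(x)|\p(y)|+|\p(x)|\rho(y)}{|x-y|^2}-C\frac{|\p(x)||\p(y)|}{|x-y|^3}\Big).
\]

Now integrate over $\mathcal S$, using $m(x,y)\le|x-y|$ in the negative terms. By the equation for $u$ and the Hardy--Littlewood--Sobolev inequality, these terms are bounded by a multiple of
\[
\iint\frac{\rho(x)|\p(y)|}{|x-y|}+\iint\frac{|\p(x)||\p(y)|}{|x-y|^2}\le C\|a_E\nabla u\|_2\|\p\|_{6/5}+C\|\p\|_{3/2}^2 .
\]
Finally, $\p$ is supported in $E$, and \eqref{e:id} gives $\|\p\|_2^2\le(\beta-1)\W(E)$ and $\|a_E\nabla u\|_2^2\le\beta\W(E)$.
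\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}(i)]
Let $E$ be a minimizer with $Q\ge1$. Comparison with \eqref{e:Nballs} for $N=\lceil Q^2\rceil$ gives $\W(E)\le CQ^{-4/3}$. Lemma \ref{l:planes}, applied to the family of all planes, gives
\[
\frac1{8\pi}\le C\beta Q^{-4/3}+2\omega Q^{-2}.
\]
Hence $Q\le C\beta^{3/4}$.
\end{proof}

\subsection{The exact threshold}

\begin{proof}[Proof of Theorem \ref{thm:3d}(ii)]
Let $Q_s^2$ be the right-hand side of \eqref{e:Qs}. By \eqref{e:Gball},
\begin{equation}\label{e:Wball}
\W(B_t)=\frac1{4\pi t}\Big(1+\frac1\beta\Psi\Big(\frac{t^2}{\beta K}\Big)\Big),
\end{equation}
where $\Psi$ is analytic near $0$ and $\Psi(0)=1/5$. So $Q_s\to Q_*$ as $\eps\to0$. For $Q>Q_s$, two distant equal balls have less energy than $B$, by Lemma \ref{l:far}.

It therefore suffices to prove, for small $\eps$, that every minimizer is a ball, and that for $Q\le Q_s$ every other set has larger energy than $B$. Suppose this fails. Then there are parameters with $\eps_j\to0$, charges $Q_j$, and sets $E_j$ of volume $\omega$ that are not balls, such that $\F_j(E_j)\le\F_j(B)$ and one of the following holds for all $j$:
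\[
\text{(A) $E_j$ is a minimizer;}\qquad\text{(B) $Q_j\le Q_{s,j}$.}
\]
The charges are bounded, by part (i) in case (A). Also $Q_j\ge Q_{c,j}$. By \eqref{e:Qc} we may assume that $Q_j\to Q\ge Q_*$, with $Q=Q_*$ in case (B). By \eqref{e:unif} and (a), in both cases $E_j$ is a minimizing sequence for $P+Q^2\D$.

A set with volume bounded below and perimeter bounded above has a definite amount of volume in some unit ball (see \cite{FL}). After translations and passing to a subsequence, $|E_j\cap B|\ge c_0>0$ and $E_j\to E$ in $L^1_{\rm loc}$.

\textbf{Step 1:} some volume escapes. Suppose that $|E|=\omega$. Then $E_j\to E$ in $L^1$ and $E$ minimizes $P+Q^2\D$. By (a), $Q=Q_*$ and $E$ is a ball. By Lemma \ref{l:comp} and (b), for large $j$,
\[
0<\delta(E_j)\le Q_j^2\big(\W_j(B)-\W_j(E_j)\big)\le Q_j^2\big(Q_1^{-2}+C\eps_j\big)\delta(E_j).
\]
This is impossible, since $Q_*<Q_1$. So $|E|<\omega$. We apply the fact recalled above to $E_j\setminus B_{r_j}$, with $r_j$ as in Section \ref{s:ex}. After decreasing $c_0$, we find points $y_j$ with $|y_j|\to\infty$ and $|E_j\cap B_1(y_j)|\ge c_0$.

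\textbf{Step 2:} a profitable cut. Let $\mathcal S_j$ be the family of planes that separate $B$ from $B_1(y_j)$ and satisfy $A(\Pi)\le\eta$. Its measure is at least $|y_j|-C-2\omega/\eta$. So $m(x,y)/|x-y|\to1$ uniformly for $x\in B$ and $y\in B_1(y_j)$. By Lemma \ref{l:planes}, \eqref{e:unif} and \eqref{e:thin},
\[
\liminf_{j\to\infty}\int_{\mathcal S_j}\mathrm{gain}\,d\Pi\ge cQ^2c_0^2-C\sqrt\eta\,\sup_jP(E_j).
\]
This is positive for small $\eta$. Hence for large $j$ some plane in $\mathcal S_j$ has positive gain, which rules out case (A).

\textbf{Step 3:} the two parts can be replaced by balls. In case (B), let $m^\pm=|E_j^\pm|/\omega$ be the volume fractions for this plane. They lie in $[c_1,1-c_1]$, where $c_1=c_0/\omega$, and $q^\pm-m^\pm\to0$ by \eqref{e:unif}.

Rescale $E_j^\pm$ to volume $\omega$. This replaces $K_j$ by $K_j(m^\pm)^{-2/3}\ge K_j$, and it replaces the squared charge by
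\[
(q^\pm Q_j)^2/m^\pm\le(1-c_1)Q_*^2+o(1).
\]
By \eqref{e:Qc} this charge is subcritical for large $j$. So the energy of each part is at least that of the ball with the same volume and charge. We conclude that
\begin{equation}\label{e:two}
\F_j(B)\ge\F_j(E_j)>f_j(m^+),
\end{equation}
where $f_j(m)$ is the sum of the energies of two balls of volumes $m\omega$ and $(1-m)\omega$, minimized over all ways of sharing the charge $Q_j$.

\textbf{Step 4:} equal balls are best. Let $w_1,w_2$ be the values of $\W_j$ on these two balls. Minimizing a quadratic polynomial in the charge fraction, we find
\begin{multline*}
f_j(m)=\frac{Q_j^2K_j}\omega+4\pi\big(m^{2/3}+(1-m)^{2/3}\big)\\
+Q_j^2\Big(m^2w_1+(1-m)^2w_2-\frac{(mw_1-(1-m)w_2)^2}{w_1+w_2+K_j/(\omega m(1-m))}\Big).
\end{multline*}
By \eqref{e:Wball}, the functions $(f_j-Q_j^2K_j/\omega)/(4\pi)$ converge in $C^2([c_1,1-c_1])$ to
\[
h(m)=m^{2/3}+(1-m)^{2/3}+\frac{V_*}5\big(m^{5/3}+(1-m)^{5/3}\big).
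\]

The behavior of $h$ is known (compare \cite{FN,GZ}), and we recall the short argument. With $x=m^{1/3}$ and $y=(1-m)^{1/3}$,
\[
h'(m)=\frac{y-x}{3xy}\big(2-V_*\,xy(x+y)\big).
\]
The quantity $xy(x+y)=((x+y)^3-1)/3$ increases from $0$ to $1$ on $[0,1/2]$, and $V_*>2$. So on $[0,1/2]$ the function $h$ first increases and then decreases, and $h''(1/2)>0$. Since $h(0)=h(1/2)$, the point $1/2$ is the only minimum of $h$ on $[c_1,1-c_1]$, and it is nondegenerate.

Each $f_j$ is symmetric about $1/2$. Hence $f_j\ge f_j(1/2)$ on $[c_1,1-c_1]$ for large $j$. But $f_j(1/2)\ge\F_j(B)$, because $Q_j\le Q_{s,j}$. This contradicts \eqref{e:two}.
\end{proof}

\end{document}
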